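\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cR}{\mathcal R}
\newcommand{\vv}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\title{The space of labelled manifolds in a $G$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okuyama proved that parallel intervals in $\RR^n$ labelled in a based space $X$ form a model of $\Omega^n\Sigma^nX$, whether or not $X$ is connected. For any compact Lie group $G$ and any orthogonal representation $V$, we construct a $G$-space of labelled submanifolds of $V$ of dimension at most $d$. We determine exactly for which $d$ it approximates $\Omega^V\Sigma^VX$ equivariantly for all $X$. The least such $d$ is the largest dimension of an orbit, or one more, according to an explicit condition on isotropy groups. The theorem extends to section spaces over $G$-manifolds.
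\end{abstract}

\maketitle

\section{Introduction}

By the approximation theorem of Milgram, May and Segal \cite{may,segal}, finite subsets of $\RR^n$ labelled in a path-connected space $X$ form a model of $\Omega^n\Sigma^nX$. McDuff \cite{mcduff} and B\"odigheimer \cite{bod} extended this to section spaces over manifolds. When $X$ is not connected, the configuration space has to be group completed. Geometric models that need no completion were found by Caruso and Waner \cite{cw1}, using signed cubes, and by Okuyama \cite{ok}, using parallel intervals with open and closed ends. Okuyama offered his theorem as the beginning of a programme due to Shimakawa: for a compact Lie group $G$ and a complete universe $V$, model $\Omega^V\Sigma^VX$ equivariantly by manifolds in $V$.

For finite $G$, points suffice up to group completion, by work of Hauschild \cite{hau}, Rourke and Sanderson \cite{rs} and Juran \cite{jur}. Okuyama and Shimakawa \cite{os} showed that intervals realize this completion when $V$ is a complete universe. For groups of positive dimension points do not suffice. Caruso and Waner \cite{cw2} approximated the fixed set $(\Omega^V\Sigma^VX)^G$ by configurations of orbits when $V$ is large. Closest to the present paper is Shimakawa's note \cite{shi}, which gives a model made of smooth submanifolds when $V$ contains an infinite-dimensional trivial summand and $X$ is a countable $G$-CW complex.

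Our aim is to remove every hypothesis on $V$ and to find the exact dimension of the manifolds required. For a Riemannian $G$-manifold $M$ we define a $G$-space $I^d(M,X)$. Its points are submanifolds of $M$ of dimension at most $d$, carrying a possibly multivalued tangent vector field and labels in $X$. A part of a manifold disappears when the field becomes long there or the label reaches the base point. A Pontryagin--Thom construction gives a $G$-map
\[
\alpha\colon I^d(M,X)\to\Gamma(M,X)
\]
to the space of compactly supported sections of the bundle with fibres $S^{T_yM}\wedge X$.

Let $m(G,M)$ be the largest dimension of an orbit. Call $y\in M$ \emph{rigid} if $G_y$ fixes a non-zero vector of $T_yM$ but no non-zero vector tangent to the orbit $Gy$. Put
\[
d(G,M)=\begin{cases}m(G,M)+1&\text{if some orbit of dimension $m(G,M)$ consists of rigid points,}\\ m(G,M)&\text{otherwise.}\end{cases}
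\]
A non-zero vector $v$ in a representation is rigid exactly when $N_G(G_v)/G_v$ is finite. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a compact Lie group and $M$ a Riemannian $G$-manifold of positive injectivity radius.
\begin{enumerate}
\item The map $\alpha\colon I^d(M,X)\to\Gamma(M,X)$ is a weak $G$-equivalence for every $X$ if and only if $d\ge d(G,M)$.
\item It is a weak $G$-equivalence for every $G$-connected $X$ if and only if $d\ge m(G,M)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{rep}
Let $V$ be an orthogonal representation of finite or countable dimension. Then $I^d(V,X)\to\Omega^V\Sigma^VX$ is a weak $G$-equivalence for every $X$ if and only if $d\ge d(G,V)$. In particular $d=\dim G+1$ always suffices. For a complete universe the least $d$ is $\dim G+1$ if the centre of $G$ is finite, and $\dim G$ otherwise.
\end{cor}

Thus for finite $G$, manifolds of dimension at most one suffice in every $G$-manifold, including representations without a trivial summand and closed manifolds without a nowhere zero vector field. For a torus acting non-trivially on $V$, the orbit dimension suffices. At the other extreme, $d(O(n),\RR^n)=n$. For finite $G$, part (2) of Theorem \ref{main} is a form of the theorem of \cite{rs}.

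In the situation of \cite{ok} the curves may be taken straight and parallel. Let $I^\parallel(\RR\times V,X)\subset I^1(\RR\times V,X)$ consist of the elements lying on finitely many lines parallel to $\RR$.

\begin{thm}\label{par}
If $G$ is finite and $V$ is any finite-dimensional representation, then $I^\parallel(\RR\times V,X)\to\Omega^{\RR\oplus V}\Sigma^{\RR\oplus V}X$ is a weak $G$-equivalence for every $X$.
\end{thm}

For $G=1$ this is the counterpart of Okuyama's theorem in our model, where the type of an endpoint is recorded by the direction of a vector field. His space is topologized differently. We compare the two only through their common target, and we do not use his theorem.

The proof of Theorem \ref{main} has two parts. First we deform a family of equivariant vector fields until its linearization at every zero is positive on a subspace of codimension at most $d$. On each orbit type this is a differential relation, and it is ample once there is one dimension to spare. This is the source of the number $d(G,M)$. Then we collapse the positive directions by a Lyapunov--Schmidt reduction, arranged so that labelled manifolds remain labelled manifolds throughout. The idea of proving an approximation theorem by an $h$-principle goes back to Rourke and Sanderson \cite{rs}, and induction over orbit types in $h$-principles to Bierstone \cite{bie}. The language of local maps follows \cite{bg,bar}.

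In \S\ref{s2} we describe sections by local maps, and in \S\ref{s3} we define $I^d(M,X)$. In \S\ref{s4} we deduce Theorem \ref{main} and Corollary \ref{rep} from Proposition \ref{key}, which is proved in \S\ref{s5}. Theorem \ref{par} is proved in \S\ref{s6}.

Throughout, $M$ is a non-empty $n$-manifold without boundary, $G$ acts by isometries, and the injectivity radius is at least $\iota>0$. The based $G$-space $X$ is compactly generated Hausdorff with non-degenerate base point. So there are an invariant map $\lambda\colon X\to[0,1]$ with $\lambda^{-1}(0)=*$ and a based $G$-homotopy $\kappa_t$ with $\kappa_0=\mathrm{id}$ and $\kappa_1(\lambda^{-1}[0,1))=*$. We call $X$ \emph{$G$-connected} if $X^H$ is path-connected for all closed $H\le G$. A weak $G$-equivalence is a $G$-map that is a weak equivalence on $H$-fixed sets for all closed $H$.

\section{Sections and local maps}\label{s2}

Write $\vv{xy}=\exp_x^{-1}(y)$ and $\ft_y=T_y(Gy)$. We take $S^{T_yM}$ to be the unit disc of $T_yM$ modulo its boundary. The space $\Gamma(M,X)$ is topologized as the union of the spaces of sections supported in a given compact set. For a representation $V$, the inclusion $\Gamma(V,X)\to\Omega^V\Sigma^VX$ is a weak $G$-equivalence.

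\begin{defn}
Let $0<\ep<\iota$. A \emph{local map of radius $\ep$} consists of a relatively compact open set $O\subset M$, a map $g\colon O\to M$ moving each point by less than $\ep$, and a map $\ell\colon O\to X-\{*\}$, subject to the following condition. With $f(y)=-\vv{y\,g(y)}$, the section
\begin{equation}\label{PT}
y\mapsto [f(y)/\ep]\wedge\ell(y)\quad(y\in O),\qquad y\mapsto *\quad(y\notin O)
\end{equation}
is continuous.
\end{defn}

Every section comes from exactly one local map of each radius. We therefore identify the set of local maps with the $G$-space $L(M,X)=\Gamma(M,X)\times(0,\iota)$. The map $g$ and the vector field $f$ determine each other, and in a vector space $f(y)=y-g(y)$. When $f$ is smooth we put
\[
J=1-\nabla f .
\]
At a zero of $f$ this is the derivative of $g$.

\begin{defn}
Let $B$ be a compact metric space with trivial action. A \emph{family over $B$} consists of an invariant open set $O\subset B\times M$, a continuous invariant vector field $f$ on $O$ tangent to $M$, and a $G$-map $\ell\colon O\to X$, such that the \emph{core}
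\[
Z=\{f=0,\ \lambda\ell=1\}
\]
is compact. Families that have the same core and agree near it are identified. We put $g=\exp(-f)$, and a subscript $b$ denotes the slice over $b\in B$. A family is \emph{smooth} if all derivatives of $f$ along $M$ exist and are continuous on $O$. A \emph{homotopy} is a family over $B\times[0,1]$.
\end{defn}

A change of $f$ with compact support in $O$ is joined to $f$ by the linear homotopy. The same holds for any uniformly small change, after restriction to the interior of a compact neighbourhood of $Z$.

A map $B\to L(M,X)^G$ defines a family. Conversely, given a family, choose a compact invariant neighbourhood $K\subset O$ of $Z$. For small $\ep$ the section $[f/\ep]\wedge\kappa_1\ell$ equals $*$ on the frontier of $K$, so it extends by $*$ to a map $B\to L(M,X)^G$. We call this map a \emph{realization} of the family. Two choices of $K$ give the same realization once $\ep$ is small.

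We shall use the implicit function theorem in the following uniform form. Let $Z\subset B\times M$ be compact, and let $\Phi(b,z,y)$ be a section of a vector bundle, smooth in $(z,y)$ with continuous derivatives. Suppose that $\Phi=0$ and $\partial_y\Phi$ is invertible at the points $(b,z,z)$ with $(b,z)\in Z$. Then for some $\rho>0$ and all $(b,z)$ near $Z$, the equation $\Phi=0$ has exactly one solution $y$ at distance less than $\rho$ from $z$. The solution is smooth in the same sense, equals $z$ on $Z$, and is equivariant if the data are.

\section{The space of manifolds in $M$}\label{s3}

Submanifolds are smooth, embedded and without boundary. They need not be closed subsets, and their components may have different dimensions.

\begin{defn}
A \emph{labelled manifold of radius $\ep$} consists of a submanifold $N\subset M$, a submanifold $P\subset TN$ of vectors of length less than $\ep$, and a map $\ell\colon P\to X-\{*\}$, subject to two conditions.
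\begin{enumerate}
\item The map $(u,\nu)\mapsto\exp_x(u+\nu)$, defined for $x\in N$, $u\in P\cap T_xN$ and $\nu\perp T_xN$ with $|u|^2+|\nu|^2<\ep^2$, is a diffeomorphism onto an open set $O\subset M$.
\item Sending $\exp_x(u+\nu)$ to $x$ and to $\ell(u)$ defines a local map $(O,g,\ell)$ of radius $\ep$.
\end{enumerate}
Two labelled manifolds of the same radius are identified if they define the same local map. The set $I^d(M,X)$ consists of the labelled manifolds, of any radius, with $\dim N\le d$.
\end{defn}

By (1), $P$ and $N$ have the same dimension, and we regard $P$ as a multivalued vector field on $N$. The group $G$ acts by transporting all the data.

We give $I^d(M,X)$ the topology generated by the open sets of $L(M,X)$ and the sets $\{K\subset O,\ j^rg(K)\subset U\}$, where $K\subset M$ is compact and $U\subset J^r(M,M)$ is open. Thus a map from a compact metric space $B$ to $I^d(M,X)$ is continuous exactly when it is continuous into $L(M,X)$ and the derivatives of $g$ along $M$ are continuous on its domain in $B\times M$.

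\begin{example}
The elements of $I^0(M,X)$ are the finite sets of disjoint labelled balls of a common radius. This is the usual thickening of the configuration space of points.
\end{example}

\begin{example}
Take a compact submanifold with boundary, a map $\ell$ from it to $X$, and a tangent vector field $\xi$ with no zeros on the boundary, scaled so that $\|\nabla\xi\|<1$. For small $\ep$, the graph of $\xi$ over $\{|\xi|<\ep,\ \ell\ne*\}$ is a labelled manifold.

On an interval, call an end closed if $\xi$ points outwards and open if it points inwards. At a closed end facing an open end the two fields point the same way, so the intervals can be pasted. On a half-open interval the field can be made long everywhere, and the interval then vanishes. These are the two moves of \cite{ok}. The dimension can also drop: the line with the field $\xi(x)=cx$ converges to a point as $c\to\infty$.
\end{example}

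We say that a pair of maps $(g,\ell)$ on an open set $O$ is \emph{carried} by a submanifold $N$ if $g$ is smooth, $g(O)\subset N$, and
\begin{equation}\label{carry}
(g,\ell)\bigl(\exp_x(\vv{xy}+\nu)\bigr)=(g,\ell)(y)
\end{equation}
for every $y\in O$ and all sufficiently small $\nu\perp T_xN$, where $x=g(y)$. This property passes to open subsets of $O$.

\begin{lem}
A local map comes from a labelled manifold $(N,P,\ell)$ if and only if it is carried by $N$.
\end{lem}

\begin{proof}
Necessity is clear. Suppose that the local map is carried by $N$, and let $y\in O$ and $x=g(y)$. Consider the open disc of those $\nu\perp T_xN$ with $|\vv{xy}+\nu|<\ep$. The subset on which \eqref{carry} is defined and holds is open by assumption, and it is closed because \eqref{PT} is continuous. So it is the whole disc. Hence $y\mapsto\vv{g(y)\,y}$ embeds $O$ in $TM|_N$ as a union of whole normal discs. The image is transverse to $TN$, and we let $P$ be its intersection with $TN$.
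\end{proof}

\begin{defn}
A family is \emph{thin} if, after restriction to a neighbourhood of the core, it is smooth and each slice is carried by a submanifold of dimension at most $d$. It is \emph{thin over} a closed set $B'\subset B$ if its restriction to $B'$ is thin.
\end{defn}

The realization of a thin family, with $K$ small, is a continuous map to $I^d(M,X)^G$. The \emph{index} $\ind A$ of an endomorphism $A$ of a Euclidean space is the least codimension of a subspace on which $\langle Aa,a\rangle$ is positive definite. The condition $\ind A\le d$ is open. At a core point of a thin family the image of $J$ lies in $T_yN$, so $\langle(\nabla f)\nu,\nu\rangle=|\nu|^2$ for $\nu\perp T_yN$. Hence
\begin{equation}\label{thinrank}
\rank J\le d\quad\text{and}\quad\ind\nabla f\le d\qquad\text{on the core of a thin family.}
\end{equation}

\begin{lem}\label{crit}
Suppose that every family over a disc $B$ which is thin over $\partial B$ is homotopic, relative to $\partial B$, to a thin family. Then $I^d(M,X)^G\to L(M,X)^G$ is a weak equivalence.
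\end{lem}

\begin{proof}
Take a map $B\to L(M,X)^G$ whose restriction to $\partial B$ is a continuous map to $I^d(M,X)^G$. We must deform it, through such maps, to a continuous map to $I^d(M,X)^G$. Apply $\kappa_t$ to the labels, and then decrease the radius to a small constant. Both operations only restrict $g$ to a smaller domain and compose $\ell$ with a map, so they preserve $I^d(M,X)$. The compact sets $\{|f|\le\ep,\ \lambda\ell=1\}$ shrink to the core, so the result is a realization of the associated family. Now realize the homotopy given by the hypothesis.
\end{proof}

\section{The map $\alpha$ and the proof of Theorem \ref{main}}\label{s4}

We define $\alpha$ by \eqref{PT}. It is the composite of $I^d(M,X)\to L(M,X)$ with the projection to $\Gamma(M,X)$, and this projection is a $G$-homotopy equivalence.

\begin{prop}\label{key}
Suppose that $d\ge d(G,M)$, or that $d\ge m(G,M)$ and $X$ is $G$-connected. Then every family over a disc $B$ which is thin over $\partial B$ is homotopic, relative to $\partial B$, to a thin family.
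\end{prop}

We postpone the proof to \S\ref{s5}. To apply the proposition to subgroups we need a lemma.

\begin{lem}\label{mono}
If $H\le G$ is closed, then $m(H,M)\le m(G,M)$ and $d(H,M)\le d(G,M)$.
\end{lem}

\begin{proof}
The first inequality is clear. For the second we may assume that some point $y$ is rigid for $H$ and has $\dim Hy=m(G,M)$. Then $T_y(Hy)=\ft_y$, and $H_y$ fixes no non-zero vector in $\ft_y\cong\mathfrak g/\mathfrak g_y$. So it fixes a small non-zero vector $s\perp\ft_y$. Put $y'=\exp_y(s)$. By the slice theorem, $G_{y'}$ is the stabilizer of $s$ in $G_y$, so $H_y\le G_{y'}\le G_y$. Since $\dim Gy$ is maximal, $\mathfrak g_{y'}=\mathfrak g_y$. Thus $G_{y'}$ fixes no non-zero vector of $\ft_{y'}$, while it fixes the geodesic from $y$ to $y'$. So $y'$ is rigid for $G$, and $d(G,M)=m(G,M)+1$.
\end{proof}

We fix notation for slices. For $v\in M$ put $H=G_v$, $E=T_vM$ and $S=\ft_v^\perp$. Identify a small $H$-invariant neighbourhood $D$ of $0$ in $S$ with $\exp_v(D)$, so that $G\times_HD$ is a tube around $Gv$. Trivialize $TM|_D$ by radial parallel transport. Invariant vector fields on the tube then correspond to $H$-maps $D\to E$, and invariant sections to $H$-maps $D\to S^E\wedge X$.

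\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows by applying Proposition \ref{key} and Lemma \ref{crit} to each closed subgroup, which Lemma \ref{mono} allows. For necessity, note that at a zero $y$ of a $G$-fixed element of $I^d(M,X)$, the map $J$ has rank at most $d$ and is the identity on $\ft_y$.

Suppose first that $d<m(G,M)$. Choose $v$ on an orbit of maximal dimension, and let $X=S^1\wedge(G/H)_+$ with $S^1=\RR\cup\infty$. This space is $G$-connected. At a zero $y$ of a $G$-fixed element, $G_y$ fixes the label and so is subconjugate to $H$. Then $\dim Gy>d$, which is impossible. Hence $G$-fixed elements of $I^d(M,X)$ have no zeros.

Let $w=\dim\ft_v^H=\dim(G/H)^H$. For a map $\varphi\colon S^{w+1}\to\Gamma(M,X)^G$, consider the equation
\[
\varphi_p(y)=[0]\wedge0\wedge eH,\qquad (p,y)\in S^{w+1}\times M^H .
\]
It has as many conditions as unknowns, so the number of solutions modulo $2$, after a transverse perturbation, is a homotopy invariant of $\varphi$. This number vanishes if $\varphi$ factors through $\alpha$. Now regard $S^{w+1}$ as the one-point compactification of $\RR\times\ft_v^H$. For small $\ep$, define $\varphi_{(a,b)}$ on $D$ by $s\mapsto[(b+s)/\ep]\wedge a\wedge eH$, and let it be $*$ outside the tube. The $H$-fixed set of the tube is $(G/H)^H\times D^H$, and the equation has exactly one solution, which is transverse. So $\alpha^G$ is not a weak equivalence.

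Suppose next that $d=m(G,M)<d(G,M)$. Choose $v$ rigid with $\dim Gv=d$, and let $X=(G/H)_+$. The set $(G/H)^H$ is finite. For an invariant section, take the Poincar\'e--Hopf index of $f$ on the part of $M^H$ labelled by $eH$. This integer is constant on path components of $\Gamma(M,X)^G$.

For an element of $I^d(M,X)^G$, a zero $y\in M^H$ has $G_y=H$, and the image of $J$ must equal $\ft_y$. As $\ft_y^H=0$, the map $J$ vanishes on $(T_yM)^H$. So every zero contributes $+1$, and the integer is non-negative. On the other hand $S^H\ne0$. If $R$ is the reflection of $S$ in a non-zero vector of $S^H$, then the section $s\mapsto[Rs/\ep]\wedge eH$ gives the integer $-1$. Hence $\alpha^G$ is not surjective on path components.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rep}]
In finite dimensions this is Theorem \ref{main}. Otherwise write $V$ as an increasing union of finite-dimensional representations $V_i$. A labelled manifold in $V_i$ is also one in $V_{i+1}$, and $I^d(V,X)$ denotes the mapping telescope of these inclusions. Under $\alpha$ the inclusions correspond to the suspension maps, up to $G$-homotopy. The numbers $d(G,V_i)$ increase to $d(G,V)$, so sufficiency follows by passing to the colimit. The two counts above are unchanged by suspension, which gives necessity.

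A complete universe contains all orbit types, so $m(G,V)=\dim G$. The value $\dim G+1$ occurs exactly when $\mathfrak g^F=0$ for some finite subgroup $F$. This forces $\mathfrak g^G=0$, that is, a finite centre. Conversely, the normalizer $N$ of a maximal torus satisfies $\mathfrak g^N=\mathfrak g^G$ and is the closure of an increasing union of finite subgroups. So $\mathfrak g^F=\mathfrak g^G$ for one of them.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s5}

We quote two theorems. In both, $Y$ is a manifold and $E$ is a finite-dimensional vector space.

\smallskip
\noindent\emph{Convex integration} (\cite[\S2.4.3]{gro}, \cite[Theorem 18.4.1]{em}). An open set $\cR\subset J^1(Y,E)$ is \emph{ample} if, for each jet and each non-zero covector $\theta$ at its source, every component of
\[
\{u\in E\mid\text{adding $u\otimes\theta$ to the derivative gives a jet in }\cR\}
\]
has convex hull $E$. If $\cR$ is ample and has a continuous section that equals $j^1f$ near a closed set $A$, then there is a smooth map $f_1$ with $j^1f_1(Y)\subset\cR$ and $f_1=f$ near $A$.

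\smallskip
\noindent\emph{Holonomic approximation} (\cite[Theorem 3.1.1]{em}, in relative form). Let $\Sigma\subset Y$ be a compact polyhedron of positive codimension, and let $F$ be a section of $J^1(Y,E)$ that equals $j^1f$ near a subpolyhedron $\Sigma_0$. Then there are an arbitrarily $C^0$-small diffeotopy $h_t$, fixed near $\Sigma_0$, and a smooth map $f_1$ defined near $h_1(\Sigma)$, such that $f_1=f$ near $\Sigma_0$ and $j^1f_1$ is arbitrarily close to $F$.

\smallskip
The ampleness that we need is the following statement. It fails for $r=0$.

\begin{lem}\label{ample}
Let $A$ be an endomorphism of a Euclidean space $E$, let $\theta$ be a non-zero linear form, and let $r\ge1$. The set $\Omega=\{u\in E\mid\ind(A+u\otimes\theta)\le r\}$ is either empty, or connected with convex hull $E$.
\end{lem}

\begin{proof}
The quadratic forms $q_u(a)=\langle Aa,a\rangle+\theta(a)\langle u,a\rangle$ have a common restriction to $\ker\theta$. Let $F\subset\ker\theta$ be a maximal subspace on which this restriction is positive definite, and let $i$ be its codimension in $\ker\theta$. Each $q_u$ has index $i$ or $i+1$. So $\Omega$ is empty or all of $E$ unless $i=r$, which we now assume.

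Write $\theta=\langle e,\cdot\rangle$. Then $q_{u+te}=q_u+t\theta^2$. Its index does not increase with $t$, and it is positive definite on $F\oplus\RR e$ for large $t$, locally uniformly in $u$. Hence $\Omega$ is connected.

Given $u$, choose vectors $a$ and $p$ that are $q_u$-orthogonal to $F$, with $\theta(a)=1$ and $0\ne p\in\ker\theta$. The vector $p$ exists because $r\ge1$. Choose $c\perp F\oplus\RR a$ with $\langle c,p\rangle=1$. For the form $q_{u\pm tc}$, the vector $a\pm p$ is orthogonal to $F$ and has value $q_u(a\pm p)+t$. So $u+tc$ and $u-tc$ both lie in $\Omega$ for large $t$.
\end{proof}

\begin{lem}\label{index}
Under the hypotheses of Proposition \ref{key}, the family is homotopic, relative to $\partial B$, to a smooth family that is thin over a collar of $\partial B$ and has $\ind\nabla f\le d$ on its core.
\end{lem}

\begin{proof}
Call a point of $B\times M$ \emph{bad} if it lies in the core and $\ind\nabla f>d$ there, and \emph{good} otherwise. For a smooth family the bad set is compact and invariant.

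\emph{Step 1: smoothing.} After reparametrizing $B$, the family is thin over a collar, so all points over the collar are good by \eqref{thinrank}. On a compact neighbourhood of the core, approximate $f$ uniformly by an invariant field that is smooth in all variables, approximating also the first derivatives along $M$ over a smaller collar. Interpolate between the two fields inside that collar. The resulting family is smooth and is thin over some collar. Its bad set has an invariant neighbourhood $O_1$ whose closure is compact, lies over the complement of this last collar, and is contained in an open set where $f$ is smooth in all variables. All further changes have compact support in $O_1$.

\emph{Step 2: reduction to a chart.} Finitely many orbit types occur in $\overline{O_1}$. We treat them in turn, larger isotropy groups first. Suppose that there are no bad points of the types preceding $(H)$. Shrink $O_1$ around the bad set so that its closure misses these types. The points of type $(H)$ in $\overline{O_1}$ then form a compact set.

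Let $(b_0,v)$ be such a point with $G_v=H$, and use the slice notation of \S\ref{s4}. Write $E=E^H\oplus E'$ and $S=S^H\oplus S'$ orthogonally, and take $D=D^H\times D'$ to be a product of small balls. Put $Y=B_0\times D^H$, where $B_0$ is a small open ball around $b_0$. We prove the following claim.

\begin{quote}
Let $K_0\subset Y$ be compact, and let $A$ be a closed invariant set of good points that contains the complement of $O_1$. Then a compactly supported homotopy, constant near $A$, makes all points of $K_0$ good.
\end{quote}

Finitely many sets $GK_0$ cover the points of type $(H)$ in $\overline{O_1}$. Applying the claim to each in turn, and adding it to $A$ afterwards, removes all bad points of type $(H)$.

For $y\in D^H$, let $\rho_y\colon E\to S$ be the projection of $T_yM\cong E$ onto $T_yD\cong S$ along $\ft_y$. At a zero, $\nabla f$ vanishes on $\ft_y$, so
\[
\nabla f=(\partial f)\rho_y,
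\]
where $\partial f\colon S\to E$ is the derivative of $f|_D$. This map is $H$-linear, so its index is the sum of its indices on $E^H$ and on $E'$. The orthogonal projection $\pi_y$ onto $\ft_y^\perp$ factors as $p_y\rho_y$, with $p_y\colon S\to E$ an $H$-linear map. Adding a non-negative multiple of $\pi_y$ to an endomorphism does not increase its index. Adding a large multiple makes it positive on $\ft_y^\perp$.

Put $w=\dim\ft_v^H$, $w'=\dim Gv-w$ and $r=d-w'$. Since $d\ge m(G,M)$, we have $r\ge w$. At a zero the index on $E'$ is at least $w'$, so at a good core point the index on $E^H$ is at most $r$. If $r=0$ and $E^H\ne0$, then $v$ is rigid and $d=\dim Gv<d(G,M)$. In that case $X$ is $G$-connected by hypothesis.

\emph{Step 3: the directions fixed by $H$.} Let $U\subset Y$ be the open set of good points, and let $C=\{\lambda\ell=1\}\cap Y$. Let $\cR_0\subset J^1(Y,E^H)$ consist of the jets that either have non-zero value, or whose derivative $a\colon S^H\to E^H$ along $D^H$ satisfies $\ind(a\rho_y|_{E^H})\le r$. Let $\cR$ be the union of $\cR_0$ with all jets over $Y-C$. Both sets are open.

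Choose a function $\Lambda\ge0$ on $Y$ that vanishes near $A\cap Y$ and is sufficiently large outside $U$. Adding $\Lambda p_y$ to the derivative of $f|_Y$ along $D^H$ gives a section $F$ of $\cR$, because $r\ge w$. It equals $j^1(f|_Y)$ on an open set $U_0$ with $A\cap Y\subset U_0\subset U$.

We now find $f_1\colon Y\to E^H$ and $\ell_1\colon Y\to X^H$, equal to $f$ and $\ell$ near $A\cap Y$, such that
\begin{equation}\label{tang}
j^1f_1\in\cR_0\quad\text{at every point of $K_0$ where }\lambda\ell_1=1 .
\end{equation}
If $E^H=0$ there is nothing to change. If $r\ge1$, then $\cR$ is ample by Lemma \ref{ample}, since $\rho_y$ maps $E^H$ onto $S^H$. (A covector that vanishes on $S^H$ gives the empty set or the whole space.) Convex integration then provides $f_1$, and we take $\ell_1=\ell$.

In the remaining case $X^H$ is path-connected and $\dim Y\ge1$. Triangulate a compact neighbourhood of $K_0$ in $Y$ so finely that each simplex meeting $A$ lies in $U_0$ and each simplex meeting $C$ lies in $F^{-1}(\cR_0)$. Let $P_0$ be the union of the top simplices contained in $U_0$. Let $P_1$ be the union of the other top simplices that meet $C$. Apply holonomic approximation to the codimension one skeleton of $P_0\cup P_1$, relative to that of $P_0$. Then $h_1(P_0)=P_0$. Taking $h_t$ small, we may assume that $h_1(P_1)$ misses $A$, that the images of the remaining top simplices miss $C$, and that the images of all the simplices cover $K_0$.

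Extend $f_1$ over $Y$ so that it equals $f$ near $P_0\cup(A\cap Y)$. For each top simplex $\Delta$ of $P_1$, the jet $j^1f_1$ lies in $\cR_0$ on a neighbourhood of $h_1(\partial\Delta)$. Deform $\ell$ inside the disc $h_1(\Delta)$ so that it equals $*$ off that neighbourhood. To do so, first make it $*$ on a small ball, using a path in $X^H$, and then expand the ball. This gives $\ell_1$ and \eqref{tang}. By the equivariant homotopy extension property, the deformation of $\ell$ extends to the tube, with compact support away from $A$.

\emph{Step 4: the other directions.} Let $U_1\subset U$ be an open neighbourhood of $A\cap Y$ on which $(f_1,\ell_1)=(f,\ell)$. Choose a smooth function $\Lambda'\ge0$ on $Y$ that vanishes near $A\cap Y$ and is sufficiently large outside $U_1$. At $(b,y,z)\in Y\times D'$ add to $f$ the term
\[
\beta(b,y,z)\,\bigl(f_1(b,y)-f(b,y,0)+\Lambda'(b,y)\,p_y(z)\bigr).
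\]
Here $\beta$ is an $H$-invariant cut-off function with compact support, equal to $1$ near $K_0\times0$. If its support is thin enough in the direction of $D'$, the term vanishes near $A$. Extend the change equivariantly.

Consider a new core point in $K_0$. If it lies in $U_1$, it was a good core point, and $\nabla f$ has changed only by $\Lambda'\pi_y|_{E'}$. So it is still good. If it lies outside $U_1$, the index is at most $r$ on $E^H$ by \eqref{tang}, and at most $w'$ on $E'$ by the choice of $\Lambda'$. As $r+w'=d$, the claim follows.
\end{proof}

If $d\ge n$, every smooth family is carried by $M$ itself, and Proposition \ref{key} is proved. In Lemmas \ref{rank} and \ref{collapse} we assume $d<n$.

\begin{lem}\label{rank}
A family as in the conclusion of Lemma \ref{index} is homotopic, relative to $\partial B$, to a smooth family with $\rank J\le d$ on its core.
\end{lem}

\begin{proof}
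Let $\mathsf S$ be the symmetric part of $\nabla f$. On the core, its $n-d$ largest eigenvalues are bounded below by some $\delta_0>0$. Choose a smooth function $\chi\colon\RR\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[\delta_0,\infty)$. Choose $\tau\colon B\to[0,1]$ that is $0$ on $\partial B$ and $1$ outside the collar. For $0\le t\le1$ put $T=t\,\tau(b)\chi(\mathsf S)$.

The map $1-TJ$ is invertible. Indeed, suppose $a=TJa$ with $a\ne0$. Since $T\ge T^2$,
\[
\langle Ja,a\rangle=\langle Ja,TJa\rangle\ge|TJa|^2=|a|^2,
\]
so $\langle\mathsf Sa,a\rangle\le0$. But $a$ lies in the image of $T$, on which $\mathsf S$ is positive definite.

The fields $f_t=(1-TJ)^{-1}f$ therefore form a homotopy with constant core. On the core,
\[
1-\nabla f_t=(1-TJ)^{-1}(1-T)J .
\]
At $t=1$ this has rank at most $d$. Over the collar the reason is that $\rank J\le d$, and elsewhere that $\rank(1-T)\le d$.
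\end{proof}

We shall find manifolds of various dimensions that contain various parts of the core. To assemble them we must break each slice of the core into pieces, by a perturbation that preserves thinness.

Restrict a smooth family to the interior of a small compact invariant neighbourhood $K$ of its core. Let $\zeta_b$ be invariant vector fields on $M$, depending continuously on $b$ in the $C^\infty$-topology. Put
\[
\Theta_b(y)=\exp_x\bigl(\vv{xy}+\zeta_b(x)\bigr),\qquad x=g_b(y).
\]
If $\zeta$ is $C^1$-small, then $\Theta$ is an open embedding close to the identity. The \emph{shift} of the family by $\zeta$ is $(g\Theta^{-1},\ell\Theta^{-1})$. Its core consists of the points $(b,x)$ such that $x=g_b(y)$ for some $y$ with $\lambda\ell_b(y)=1$ and
\begin{equation}\label{shift}
\vv{xy}+\zeta_b(x)=0 .
\end{equation}
The shifts by $t\zeta$ form a homotopy. By \eqref{carry}, a slice carried by $N$ remains carried by $N$.

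\begin{lem}\label{sep}
Let the core of a smooth family over a disc $B$ be covered by finitely many invariant open sets $U_k\subset B\times M$. After an arbitrarily $C^2$-small shift, there are finitely many closed sets $B_j$ whose interiors cover $B$, and invariant open sets $W_{jk}\subset M$, with the following properties. For each $j$ the sets $W_{jk}$ are pairwise disjoint, they cover $Z_b$ for all $b\in B_j$, and $B_j\times W_{jk}\subset U_k$.
\end{lem}

\begin{proof}
Choose smooth invariant functions $u_k\ge0$ with compact support in $U_k$, such that $\max_ku_k>1$ on the core. It suffices to arrange that, for all $b$ and $k$, the function $u_k(b,\cdot)$ omits some value $c_k\in(0,1)$ on $Z_b$. For then the sets
\[
\{y\mid u_k(b,y)>c_k,\ u_i(b,y)<c_i\text{ for }i<k\}
\]
have the required properties over a neighbourhood of $b$. By compactness, the condition on $u_k$ survives any further small shift, and successive shifts add. So we may treat a single function $u$.

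Choose invariant vector fields $e_1,\dots,e_p$ whose values span $(T_xM)^{G_x}$ at each point $x$ of the compact set $g(K)\subset M$. To obtain them, embed an invariant neighbourhood of this set in a representation \cite[Chapter VI]{bre}. Then project to $TM$ a finite set of generators of the module of equivariant polynomial maps.

Fix $b$, and consider \eqref{shift} for $\zeta_b=\sum s_ie_i$ with $s\in\RR^p$ small. If $G_x=H$, then $y\in M^H$. On the open set of pairs $(s,y)\in\RR^p\times M^H$ with $G_{g_b(y)}=H$, the equation takes values in $T_xM^H$ and is submersive in $s$. Its solutions therefore form a $p$-manifold. By Sard's theorem, for almost every $s$ the solutions $y$ form a countable set. Only finitely many orbit types occur. So there is an arbitrarily small field $\eta_b$ for which the solutions of \eqref{shift} in $K_b$ form countably many orbits. (We apply the argument on a slightly larger domain.)

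Let $q=\dim B$. Fix disjoint closed intervals $I_0,\dots,I_q\subset(0,1)$, and smooth functions $\beta_i$ with disjoint supports such that $\beta_i=1$ on $I_i$. Choose $c_i(b)\in I_i$ different from the countably many values of $u(b,x)$ at the solutions just found. By compactness, $b$ has a neighbourhood $B(b)$ over which equation \eqref{shift}, with the field $\eta_b$, has no solution in $K$ at which $u$ takes one of the values $c_i(b)$.

Cover $B$ by finitely many closed sets $C_{il}$, $0\le i\le q$, which are pairwise disjoint for fixed $i$ and satisfy $C_{il}\subset B(b_{il})$ for some $b_{il}$. For example, take a fine triangulation and use the closed stars of the barycentres of its $i$-simplices in the second barycentric subdivision. Choose $\gamma_{il}\colon B\to[0,1]$ equal to $1$ on $C_{il}$, with disjoint supports for fixed $i$, and put
\[
\zeta_b(x)=\sum_{i,l}\gamma_{il}(b)\,\beta_i(u(b,x))\,\eta_{b_{il}}(x).
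\]
Its $C^2$-norm is bounded by a constant, depending only on $u$ and the $\beta_i$, times the largest of the $C^2$-norms of the $\eta_{b_{il}}$. If $b\in C_{il}$ and $u(b,x)=c_i(b_{il})$, then $\zeta_b(x)=\eta_{b_{il}}(x)$. Hence $u$ omits the value $c_i(b_{il})$ on the shifted core over $b$.
\end{proof}

\begin{lem}\label{collapse}
A smooth family that is thin over $\partial B$ and has $\rank J\le d$ on its core is homotopic to a thin family, through families thin over $\partial B$.
\end{lem}

\begin{proof}
Choose $c$ with $\|J\|<c$ on the core, and put $\delta=1/(3+6c)$. Let $\mu_1\ge\dots\ge\mu_n$ be the singular values of $J$, and put $\mu_0=\infty$. Where $\mu_{k+1}<\mu_k$, the orthogonal projection $\pi_k$ onto the sum of the eigenspaces of $JJ^*$ for $\mu_{k+1}^2,\dots,\mu_n^2$ is smooth. For $0\le k\le d$, let $U_k$ be the open set on which
\[
\|J\|<c,\qquad\mu_{k+1}<\min(\mu_k,\delta/2),
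\]
and on which the section $\pi_kf$ of the bundle $\operatorname{im}\pi_k$ has surjective covariant derivative along $M$. A core point with $\rank J=k$ lies in $U_k$, since the derivative there is $\pi_k(1-J)=\pi_k$. The zeros of $\pi_kf$ in the slice of $U_k$ over $b$ form a $k$-manifold $N_{k,b}$.

Apply Lemma \ref{sep} to smaller open sets, with compact closures in the $U_k$, that still cover the core. If the shift is small enough, these closures lie in the sets $U_k$ of the shifted family. We may therefore assume that the family itself admits sets $B_j$ and $W_{jk}$ as in that lemma.

Let $\chi\colon\RR\to[0,1]$ be smooth, equal to $1$ on $[0,\delta^2/4]$ and to $0$ on $[\delta^2,\infty)$. For $0\le t\le1$ put $T=t\chi(JJ^*)$. Then $\|TJ\|\le\delta$, and for $t=1$ we have $\pi_kT=\pi_k$ on $U_k$. We usually suppress $b$ from now on.

Define $y=\Psi_t(z)$ near the core by the equation
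\begin{equation}\label{psi}
(1-T(y))\,\vv{yz}=T(y)f(y).
\end{equation}
On the core, the $y$-derivative of the right side minus the left side is $1-TJ$, which is invertible. So $\Psi_t$ is defined, it fixes the core, and its derivative there is
\[
Q=(1-TJ)^{-1}(1-T).
\]
For $t<1$, equation \eqref{psi} expresses $z$ smoothly in terms of $y$, so $\Psi_t$ is an open embedding. For $t=1$, applying $\pi_k$ to \eqref{psi} shows that every value of $\Psi_1$ lying in $U_k$ lies in $N_{k,b}$.

Next define $y=\Xi_t(y')$ near the core by the equation
\begin{equation}\label{xi}
(D\Psi_t)_x^*\ \vv{\Psi_t(x)\,y'}=\vv{xy},\qquad x=g(y).
\end{equation}
On the core, the $y$-derivative of the right side minus the left side is $1-(1-Q^*Q)J$. We have $\|Q-(1-T)\|\le\delta/(1-\delta)\le2\delta$, and hence $\|Q^*Q-(1-T)^2\|\le6\delta$. Therefore
\[
\|(1-Q^*Q)J\|\le\|(2-T)TJ\|+6\delta c\le2\delta+6\delta c<1 .
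\]
So $\Xi_t$ is defined and fixes the core. Put
\[
g_t=\Psi_t\circ g\circ\Xi_t,\qquad\ell_t=\ell\circ\Xi_t .
\]
These maps are equivariant, $g_t$ is smooth, and $(g_0,\ell_0)=(g,\ell)$. If $g_t(y')=y'$, the left side of \eqref{xi} vanishes, so $g(y)=y$. If also $\lambda\ell_t(y')=1$, then $y$ lies in the core and $y'=\Psi_t(y)=y$. Thus $(g_t,\ell_t)$ is a homotopy with constant core.

It remains to check thinness. Let $(y',y)$ solve \eqref{xi}, and put $x'=\Psi_t(x)$. For small $\nu'\in T_{x'}M$ put
\[
\nu=(D\Psi_t)_x^*\nu',\qquad\tilde y'=\exp_{x'}(\vv{x'y'}+\nu'),\qquad\tilde y=\exp_x(\vv{xy}+\nu).
\]
Suppose that $(g,\ell)(\tilde y)=(g,\ell)(y)$. Then $(\tilde y',\tilde y)$ also solves \eqref{xi}, and by uniqueness $(g_t,\ell_t)(\tilde y')=(g_t,\ell_t)(y')$. We use this observation twice.

First let $b\in\partial B$ and $t<1$, and let the slice over $b$ be carried by $N$. If $\nu'$ is normal to $\Psi_t(N)$, then $\nu$ is normal to $N$. Hence the new slice is carried by $\Psi_t(N)$.

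Now let $t=1$. Restrict to the neighbourhood of the core on which, for every $j$, the values of $g_1$ over $B_j$ lie in $\bigcup_kW_{jk}$. For $b\in B_j$ put
\[
N'=\bigcup_k\,(N_{k,b}\cap W_{jk}).
\]
This is a submanifold of dimension at most $d$, since the $W_{jk}$ are disjoint and open. The map $\Psi_1$ sends a neighbourhood of $x$ into $N'$. So $\nu=0$ whenever $\nu'$ is normal to $N'$, and the new slice is carried by $N'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemmas \ref{index}, \ref{rank} and \ref{collapse} give a homotopy that is thin over $(\partial B\times[0,1])\cup(B\times1)$. Pull it back along a self-map of $B\times[0,1]$ that fixes $B\times0$, projects $\partial B\times[0,1]$ to $\partial B\times0$, and sends $B\times1$ into this union. The result is a homotopy relative to $\partial B$ that ends in a thin family.
\end{proof}

\section{Proof of Theorem \ref{par}}\label{s6}

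Write points of $\RR\times V$ as $(s,v)$, and write $g=(h,\sigma)$ accordingly. Call a family \emph{upright} if, near the core, $g$ and $\ell$ are locally independent of $v$. Call it \emph{parallel} if it is also smooth and $\sigma$ is locally constant on each slice. The realization of a parallel family lies in $I^\parallel(\RR\times V,X)$.

The proof of Lemma \ref{crit} applies with ``parallel'' in place of ``thin'', and the hypotheses of the theorem pass to subgroups. So it suffices to deform a family over a disc $B$ that is parallel over $\partial B$ to a parallel family, through families parallel over $\partial B$.

\emph{Step 1: an upright family.} Choose $R$ so that $|s|<R$ on the core, and regard $s$ as a parameter. Let $\TT$ be the circle group, and regard the $\RR$-component of $f$ as tangent to $\TT$. We obtain a $(G\times\TT)$-equivariant family in $\TT\times V$ over the disc $B\times[-R,R]$, with empty core over $s=\pm R$.

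The image of each slice of such a family is a union of circles $\TT\times\{v\}$. Hence the family is thin for $d=1$ exactly when the corresponding family in $\RR\times V$ is upright. No point of $\TT\times V$ is rigid, so $d(G\times\TT,\TT\times V)=1$. Proposition \ref{key} therefore makes our family upright, relative to $\partial B$.

Convolving $g$ in the variable $s$ with kernels of small width now deforms it to a smooth upright family. It remains parallel over $\partial B$.

\emph{Step 2: a locally constant approximation of $\sigma$.} Choose $\rho>0$ such that the disc of radius $2\rho$ in the direction of $V$ around each core point lies in the domain. A shift acts by a translation on each set where $g$ is constant, so it preserves both upright and parallel families. After a small shift, $g$ is still constant on the discs of radius $\rho$ around core points. Distinct core points with the same $(b,s)$ are then at least $\rho$ apart.

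Since $G$ is finite, each orbit in $\RR\times V$ has an invariant neighbourhood with a locally constant $G$-map to $V$ that is within $\rho/3$ of the projection. Apply Lemma \ref{sep} to finitely many such neighbourhoods. This gives such a map near the core over each $B_j$. Patch these maps by a partition of unity on $B$. We obtain a $G$-map $\tilde\sigma$ from a neighbourhood of the core to $V$, which is locally constant on each slice and within $\rho/3$ of $v$.

\emph{Step 3: straightening.} On each slice put
\[
\Theta_t(s,v)=\bigl(s,\ v+t(\tilde\sigma-\sigma)(s,v)\bigr).
\]
This is a local diffeomorphism, because $\tilde\sigma-\sigma$ is locally independent of $v$. On the core we have $\sigma=v$, so $\Theta_t$ preserves $s$ and moves core points by at most $\rho/3$. It is therefore injective on the core, and by compactness it is an open embedding near the core.

The families $(f\Theta_t^{-1},\ell\Theta_t^{-1})$ form a homotopy of smooth upright families, whose maps are
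\[
g_t=\bigl(h,\ (1-t)\sigma+t\tilde\sigma\bigr)\circ\Theta_t^{-1}.
\]
They are parallel over $\partial B$ for all $t$, and parallel over all of $B$ for $t=1$. \qed

\end{document}
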